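\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\lf}[1]{\langle #1\rangle}
\title{The frequency of extreme values of $|\zeta(1+it)|$ in a wider range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Littlewood found that $|\zeta(1+it)|$ is occasionally as large as
$(1+o(1))e^\gamma\log_2t$, and Granville and Soundararajan \cite{GS}
investigated how rare such values are. (We write $\log_j$ for the $j$-fold
iterated logarithm.) They considered
\begin{align*}
\Phi_T(\tau)&=\tfrac1T\operatorname{meas}\{t\in[T,2T]:\ |\zeta(1+it)|>e^\gamma\tau\},\\
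\Psi_T(\tau)&=\tfrac1T\operatorname{meas}\{t\in[T,2T]:\ |\zeta(1+it)|<\pi^2/(6e^\gamma\tau)\},
\end{align*}
and proved that for $1\ll\tau\le\log_2T-20$ both functions equal
\begin{equation}\label{gs}
\exp\Big(-\frac{2e^{\tau-C-1}}{\tau}\Big(1+O\Big(\frac1{\sqrt\tau}
+\Big(\frac{e^\tau}{\log T}\Big)^{1/2}\Big)\Big)\Big).
\end{equation}
Here, with $I_n$ denoting the modified Bessel function,
$$
C=\int_0^2\log I_0(t)\frac{dt}{t^2}+\int_2^\infty(\log I_0(t)-t)\frac{dt}{t^2}=-0.395\ldots
$$
They conjectured that in both directions the largest $\tau$ attained on
$[T,2T]$ is $\log_2T+\log_3T+C_1+o(1)$, possibly with $C_1=C+1-\log2$.
We give $C_1$ this value from now on.

Dong \cite{D} refined the first error term in \eqref{gs} to an asymptotic
expansion, with the same range and the same second error term. Aistleitner,
Mahatab and Munsch \cite{AMM} reached $\tau=\log_2T+\log_3T-O(1)$ for large
values on the long interval $[\sqrt T,T]$, by a method which applies neither
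to a prescribed dyadic interval nor to small values. For small values the
best result is due to Dong, Yang, Zhao and Zhou \cite{DYZZ}, who show that
$-\log\Psi_T(\log_2T+c)\asymp\log T/\log_2T$ for fixed $c\le0.62727$.

These results on $[T,2T]$ all stop at a bounded distance from $\log_2T$.
The values with $\tau=\log_2T+A$ are governed by the primes up to about
$e^A\log T$. The product of these primes is a large power of $T$, and the
mean value theorem for Dirichlet polynomials no longer separates the
relevant frequencies. We pass this point using the following statement,
conjectured by Ruzsa (see \cite{ER}) and proved in the recent preprint
\cite{R}.

\begin{thmA}
For every $\eta>0$ there is $k(\eta)$ such that no positive integer $m$ has
more than $k(\eta)$ divisors in $[\sqrt m,\sqrt m+m^{1/2-\eta}]$.
\end{thmA}

Let $L(1,X)=\prod_p(1-X(p)/p)^{-1}$, where the $X(p)$ are independent and
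uniform on the unit circle. Let $\Phi(\tau)$ and $\Psi(\tau)$ be the
probabilities that $|L(1,X)|>e^\gamma\tau$ and that
$|L(1,X)|<\pi^2/(6e^\gamma\tau)$, respectively.

\begin{theorem}
Let $A$ be any fixed real number. As $T\to\infty$ we have, uniformly for
$1\le\tau\le\log_2T+A$,
$$
\Phi_T(\tau)\sim\Phi(\tau)\qquad\text{and}\qquad\Psi_T(\tau)\sim\Psi(\tau).
$$
\end{theorem}

This is an asymptotic formula for the frequencies themselves, whereas
\eqref{gs} concerns their logarithms. By \cite{GS}, both $\Phi(\tau)$ and
$\Psi(\tau)$ equal
\begin{equation}\label{model}
\exp\Big(-\frac{2e^{\tau-C-1}}{\tau}\Big(1+O\Big(\frac1{\sqrt\tau}\Big)\Big)\Big)
\end{equation}
for all large $\tau$. In particular the constant $0.62727$ may be replaced
by any number at all.

\begin{cor}
As $T\to\infty$, both of the following tend to infinity:
$$
\max_{T\le t\le2T}e^{-\gamma}|\zeta(1+it)|-\log_2T,\qquad
\max_{T\le t\le2T}\frac{\pi^2}{6e^\gamma|\zeta(1+it)|}-\log_2T.
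$$
\end{cor}

We have not checked the proof in \cite{R}. Theorem A is used once, in Lemma
\ref{ruzsa}, and a cautious reader may regard it as a hypothesis in Theorem 1
and its corollary. Our second result is independent of it. It removes the
second error term from \eqref{gs}, which does not tend to zero at the end of
the range, and it replaces $20$ by $1$.

\begin{theorem}
Let $T$ be large. Uniformly for $1\ll\tau\le\log_2T-1$, both $\Phi_T(\tau)$
and $\Psi_T(\tau)$ are given by \eqref{model}.
\end{theorem}

We fall short of the expected full range $\tau\le\log_2T+\log_3T-O(1)$.
Theorem 1 permits $A$ to tend to infinity with $T$, but gives no rate, since
we use Theorem A only qualitatively.

Theorem A controls the primes up to any fixed multiple of $\log T$. The main
task in proving Theorem 1 is to show that the larger primes remain
independent of these on the very thin set where $|\zeta(1+it)|$ is extreme.
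We do this by computing complex moments off a small exceptional set, a device
of Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}, who obtained asymptotics
for the tails when $\frac12<\sigma<1$. The use of the saddle point follows
\cite{GS2}; see also \cite{DW} for $L(1,\chi_d)$. Theorem 2 uses positivity,
as in \cite{AMM}, together with an adaptation of Banaszczyk's second moment
argument for Gaussian sums over lattices \cite{Ba}.

\section{Preliminaries}

Throughout, $T$ is large and
$$
L=\log T,\qquad\ell=\log_2T,\qquad N=L/\ell,\qquad Y=L^{20}.
$$
Fix a sign $\delta$. For $\Phi$ take $\delta=1$ and $c_\delta=e^\gamma$, and
for $\Psi$ take $\delta=-1$ and $c_\delta=6e^\gamma/\pi^2$. In either case
the event of interest is $\delta\log|\zeta(1+it)|>\log(c_\delta\tau)$. Put
$$
F_p(\theta)=\delta\sum_{j\ge1,\ p^j\le Y}\frac{\cos j\theta}{jp^j},
\qquad f=\sum_{p\le Y}F_p(\theta_p).
$$
We write $\E_T,\PP_T$ when $\theta_p=t\log p$ with $t$ uniform in $[T,2T]$,
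and $\E,\PP$ when $e^{i\theta_p}=X(p)$. Lemma 2.2 of \cite{GS} gives
\begin{equation}\label{approx}
\delta\log|\zeta(1+it)|=f+O(L^{-2})
\end{equation}
outside a set of probability $O(T^{-1/5})$. By Hoeffding's inequality the
same is true of $\delta\log|L(1,X)|$.

A \emph{vector} will mean a finitely supported sequence of integers
$a=(a_p)$. We set
$$
\lf a=\sum_pa_p\log p,\qquad |a|=\sum_p|a_p|\log p,
$$
and call $|a|$ the \emph{length} of $a$. If $e^{\lf a}=m/n$ in lowest terms
then $|a|=\log mn$, and so
\begin{equation}\label{spacing}
|\lf a|\ge\tfrac12e^{-|a|/2}\qquad(a\ne0).
\end{equation}
There are $O((1+\lambda)e^\lambda)$ vectors of length at most $\lambda$, and
$|\E_Te^{ia\cdot\theta}|\le2/(T|\lf a|)$. Hence if $P$ is a trigonometric
polynomial whose frequencies have length at most $L/2$, then
\begin{equation}\label{mv}
\E_TP=\E P+O(T^{-1/5}\E|P|).
\end{equation}

\begin{lemma}\label{tail}
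Let $L\le y\le Y$, $v>0$ and $n=\lfloor N/100\rfloor$. Under either $\PP_T$
or $\PP$, the probability that $|\sum_{y<p\le Y}F_p|>v$ is at most
$2(L/(y\ell^2v^2))^n$.
\end{lemma}

\begin{proof}
The $F_p$ have mean zero and $|F_p|\le1/(p-1)$. By Khintchine's inequality
the $2n$-th moment under $\E$ is at most
$(4n\sum_{p>y}(p-1)^{-2})^n\le(L/(y\ell^2))^n$. Now apply \eqref{mv} and
Markov's inequality.
\end{proof}

Let $\zeta(s;y)$ and $L(1,X;y)$ denote the Euler products over $p\le y$. For
$\kappa\ge4$ and $y\ge\kappa\log\kappa$ we have
\begin{equation}\label{mom}
\log\E|L(1,X;y)|^{\delta\kappa}=\kappa\log(c_\delta\log\kappa)
+(C_1-1)\frac{\kappa}{\log\kappa}+O\Big(\frac\kappa{\log^2\kappa}\Big).
\end{equation}
For $\kappa=2k$ this follows from Mertens' theorem and formula (4.8) of
\cite{GS}, whose proof needs only $k\le y$. Other $\kappa$ follow by
monotonicity. Since $f=\delta\log|L(1,X;Y)|+O(Y^{-1/2})$, the same formula
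holds for $\log M(\kappa)$ when $4\le\kappa\le L^2$, where
$M(\kappa)=\E e^{\kappa f}$.

\section{Near relations between logarithms of primes}

A \emph{relation} is a non-zero vector $a$ with $|\lf a|\le T^{-1/2}$. Fix
$K\ge1$, and define
$$
u_p=\min\Big(1,\sqrt{\frac p{KL}}\Big),\qquad
q(a)=\frac14\sum_p\min(u_p^2a_p^2,\ u_p|a_p|).
$$
The Fourier coefficients in \S4 will decay like $e^{-q(a)}$, and our aim
here is to sum this weight over relations. Summing over each coordinate
separately gives
\begin{equation}\label{total}
\sum_{a\text{ supported on }p\le w}e^{-q(a)/4}\le\prod_{p\le w}O(1/u_p).
\end{equation}
For a fixed $B\ge K$, call a vector \emph{small} if it is supported on
$p\le BL$, and \emph{large} if it is supported on $p>BL$. When $w=BL$ the
product in \eqref{total} is $\exp(O_B(N))$. In this section and the next two,
$T$ is large in terms of all fixed parameters.

\begin{lemma}\label{ruzsa}
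Given $B\ge K$ and $D,\epsilon>0$, there is $\beta>0$ with the following
property. For any interval $I$ of length $2T^{-1/2}$, there are at most
$e^{\epsilon N}$ pairs of a small vector $a$ and a large vector $b$ with
$$
q(a)\le DN,\qquad|b|\le\beta L,\qquad\lf{a+b}\in I.
$$
\end{lemma}

\begin{proof}
Suppose that $d_1<\dots<d_k$ divide $Q$ and $d_k/d_1\le1+Q^{-\eta}$. Then the
integers $Qd_i/d_1$ divide $Q^2$ and lie in $[Q,Q+Q^{1-\eta}]$, so
$k\le k(\eta/2)$ by Theorem A.

Let $R\ge2$, and sort the pairs into classes according to the sequence
$(j_p)$, where $j_p$ is a nearest integer to $u_pa_p/R$. If $j_p\ne0$ then
$u_p|a_p|\ge R|j_p|/2\ge1$, and therefore $\sum|j_p|\le8DN/R$. There are
$(B+o(1))N$ coordinates, so we may fix $R$ so large that there are at most
$e^{\epsilon N/2}$ classes.

Within a class, $a_p$ lies in an interval of length $R/u_p$. Thus, apart
from a common rational factor, the numbers $e^{\lf a}$ are divisors of
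$$
Q_0=\prod_{p\le BL}p^{\lfloor R/u_p\rfloor}\le T^{4RB}.
$$
Take $k\le1/\beta$ distinct pairs $(a_i,b_i)$ in one class, and write
$e^{\lf{b_i}}=m_i/n_i$ in lowest terms. Remove the common factor and multiply
by $n_1\cdots n_k$. The numbers $e^{\lf{a_i+b_i}}$ then become distinct
divisors of $Q=Q_0\prod m_in_i\le T^{4RB+1}$, with ratios at most
$1+T^{-1/3}$. Hence $k\le k_0$, where the integer $k_0$ depends only on $R$
and $B$. With $\beta=1/(k_0+1)$ it follows that no class contains $k_0+1$
pairs, and the lemma is proved.
\end{proof}

This bound is too weak when $q(a)$ is much smaller than $N$, but there
\eqref{spacing} suffices. It will be important that $c_0$ in the next lemma
does not depend on $B$.

\begin{lemma}\label{cheap}
There is $c_0\in(0,1)$, depending only on $K$, such that the following holds
for every fixed $B\ge K$. Consider the relations $a+b$ with $a$ small, $b$
large and $|b|\le L/10$. Each has $q(a)>L^{2/5}$. If $L^{2/5}\le Z\le c_0N$
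then at most $e^{Z/2}$ of them have $q(a)\le Z$.
\end{lemma}

\begin{proof}
If $a$ is small, $q(a)\le Z$ and $1\le w\le KL$, then
\begin{equation}\label{length}
\sum_{p>w}|a_p|\log p\ll\Big(ZKL\ell\log\frac{eKL}w\Big)^{1/2}
+Z\ell\Big(\frac{KL}w\Big)^{1/2}.
\end{equation}
The first term bounds the contribution of the primes with $0<u_p|a_p|<1$, by
Cauchy's inequality, since these primes are below $KL$. The second term
bounds the rest. Taking $w=1$ and $Z=L^{2/5}$ gives $|a|=o(L)$, and then
$a+b$ cannot be a relation by \eqref{spacing}.

Now put $\rho=Z/N$ and $w=KL\rho^{3/2}\ge L^{1/10}$. The sum in
\eqref{length} is $O_K(L\rho^{1/4})$, which is at most $L/10$ if $c_0$ is
small enough. Two of our relations which agree at all $p\le w$ therefore
differ by a vector of length at most $2L/5$, and so are equal by
\eqref{spacing}. By \eqref{total}, the number of choices for
$(a_p)_{p\le w}$ is at most
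$$
e^{Z/4}\exp\big(O_K(N\rho^{3/2}\log(e/\rho))\big)\le e^{Z/2},
$$
again if $c_0$ is small enough.
\end{proof}

\begin{prop}\label{rel}
Put $\epsilon=c_0/100$. For each $B\ge K$ there is $\beta\in(0,\epsilon]$
with the following property. Let $\B$ be a set of at most $e^{2\epsilon N}$
large vectors, each of length at most $L/20$. Let $\B^*$ consist of the sums
$b+b'$ with $b\in\B$, $b'$ large and $|b'|\le\beta L$. Then
$$
\sum_{\substack{a\ \mathrm{small},\ b\in\B^*\\ a+b\ \mathrm{a\ relation}}}
e^{-q(a)}\ll\exp(-L^{1/3}).
$$
\end{prop}

\begin{proof}
The elements of $\B^*$ have length at most $L/10$. By Lemma \ref{cheap} the
terms with $q(a)\le c_0N$ contribute $O(\exp(-L^{2/5}/2))$. By
\eqref{spacing} each $a$ occurs with at most one $b$. So by \eqref{total}
the terms with $q(a)>DN$ contribute at most $e^{-N}$, for a suitable
$D=D(B)$. Choose $\beta$ by Lemma \ref{ruzsa}, and apply that lemma once for
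each element of $\B$. The remaining terms then contribute at most
$e^{(3\epsilon-c_0)N}$.
\end{proof}

\section{Complex moments}

In this section we fix $\omega\ge1$, and let $z=\kappa+i\xi$ with
$$
0<\kappa\le\omega L,\qquad|\xi|\le\omega\kappa.
$$

\begin{thm}\label{moments}
For each fixed $J$ there is a set $\G\subset[T,2T]$, independent of $z$,
with $\PP_T(\G)\ge1-e^{-JN}$ and such that, uniformly in $z$,
$$
\E_T(1_\G e^{zf})=\E e^{zf}+O\big(M(\kappa)\exp(-L^{1/3})\big).
$$
\end{thm}

\begin{lemma}\label{coef}
One can choose $K=K(\omega)$ so that, whenever $g$ is the sum of some of the
$F_p(\theta_p)$, the Fourier coefficient of $e^{zg}$ at $a$ has modulus at
most $e^{-q(a)}\E e^{\kappa g}$.
\end{lemma}

\begin{proof}
It suffices to treat a single prime and a frequency $n\ne0$. Let
$0\le\eta\le\frac12$, and shift the contour by
$s=-i\operatorname{sgn}(n)\eta\bar z/\kappa$. Then $|e^{-ins}|=e^{-\eta|n|}$,
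and $zs$ is purely imaginary. As $F_p''\ll1/p$ in the strip
$|\operatorname{Im}\theta|\le\frac12$, we have for real $\theta$
$$
\operatorname{Re}(zF_p(\theta+s))=\kappa F_p(\theta)+O(|z||s|^2/p)
\le\kappa F_p(\theta)+KL\eta^2/p
$$
with a suitable $K$. The coefficient is therefore at most
$\exp(-\eta|n|+\eta^2/u_p^2)\E e^{\kappa F_p}$. Take
$\eta=\frac12\min(u_p^2|n|,u_p)$.
\end{proof}

\begin{lemma}\label{twist}
Let $B$ and $\B^*$ be as in Proposition \ref{rel}. Put
$f_1=\sum_{p\le BL}F_p$ and $M_1=\E e^{\kappa f_1}$. If $P$ is a
trigonometric polynomial with frequencies in $\B^*$, then
$$
\E_T(e^{zf_1}P)=\E e^{zf_1}\,\E P+O\big(M_1\E|P|\exp(-L^{1/3})\big).
$$
\end{lemma}

\begin{proof}
The coefficient of $e^{zf_1}P$ at $a+b$ is at most $M_1e^{-q(a)}\E|P|$ in
modulus. The zero frequency gives the main term, and Proposition \ref{rel}
deals with the relations. Every other frequency has mean $O(T^{-1/2})$. By
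\eqref{total} these contribute $\ll M_1\E|P|\,T^{-1/2}|\B^*|e^{O_B(N)}$,
which is acceptable as $|\B^*|\ll LT^{1/10}$.
\end{proof}

We have no lower bound for $\beta$ in terms of $B$, so the primes just above
$BL$ cannot be absorbed into a polynomial of length $\beta L$. We place them
in a middle range, whose contribution is well approximated by few
frequencies however far that range extends.

\begin{proof}[Proof of Theorem \ref{moments}]
The value of $\omega$ determines $K$ and $\epsilon$. We choose in turn $B$,
then $\beta$ by Proposition \ref{rel}, then a larger value of $J$ if
necessary, and finally $B'>B$. Split $f=f_1+f_2+f_3$ according as
$$
p\le BL,\qquad BL<p\le B'L,\qquad B'L<p\le Y.
$$
Put $M_i=\E e^{\kappa f_i}$, so that $M_i\ge1$ and $M(\kappa)=M_1M_2M_3$.
Lemma \ref{twist} with $P=1$, applied with $B$ and with $B'$, gives
\begin{equation}\label{real}
\E_Te^{\kappa f_1}\ll M_1,\qquad\E_Te^{\kappa(f_1+f_2)}\ll M_1M_2.
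\end{equation}

\emph{The middle primes.} Note that $|z|\le2\omega^2L$. Let $p>BL$ with $B$
large, and let $\gamma_n$ be the Fourier coefficients of $e^{zF_p}$. Since
$\sum_n|\widehat F_p(n)|e^{|n|}\le3/p$, expanding the exponential gives
$$
\gamma_0=1+O(|z|^2/p^2),\qquad\sum_{n\ne0}|\gamma_n|e^{|n|}\ll|z|/p.
$$
Also $\sum_{p>BL}(|z|/p)^{3/2}\ll\omega^3N/\sqrt B$. We may thus fix $B$,
independently of $B'$, so that $G=e^{zf_2}$ satisfies
\begin{equation}\label{sparse}
\sum_b\Big(|\widehat G(b)|e^{\sum_p|b_p|}\Big)^{3/2}\le e^{\epsilon N/10}.
\end{equation}
In particular $M_2\le e^N$. Let $\B$ consist of $0$ and the $b$ with
$|\widehat G(b)|\ge e^{-\epsilon N}$, and let $G_0$ be the part of the Fourier
series of $G$ supported on $\B$. By \eqref{sparse} we have
$|\B|\le e^{2\epsilon N}$, and each $b\in\B$ has
$\sum|b_p|\le2\epsilon N$, whence $|b|\le L/20$. Moreover
\begin{equation}\label{G0}
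|G_0|\le e^N,\qquad\E|G-G_0|^2\le e^{-2\epsilon N/5}.
\end{equation}

To transfer this approximation to $[T,2T]$, consider
$H=e^{\kappa f_1/2}(G-G_0)$. By Lemma \ref{coef},
$|\widehat H(a)|\le M_1^{1/2}e^{N-q(a)}$. By \eqref{total}, the terms with
$q(a)>DN$ sum in modulus to at most $M_1^{1/2}e^{-N}$ if $D=D(B')$ is large.
By Lemma \ref{ruzsa} with $B'$ in place of $B$, at most $e^{\epsilon N/10}$
of the remaining $\lf a$ lie in any interval of length $2/T$. Majorizing the
indicator of $[T,2T]$ by a Fej\'er kernel therefore gives
$$
\E_T|H|^2\ll e^{\epsilon N/10}\E|H|^2+M_1e^{-2N}\ll M_1e^{-3\epsilon N/10}.
$$
By Cauchy's inequality and \eqref{real},
\begin{equation}\label{middle}
\E_T\big(e^{\kappa f_1}|G-G_0|\big)\ll M_1e^{-3\epsilon N/20}.
\end{equation}

\emph{The largest primes.} Put $m=\lfloor\beta N/20\rfloor$ and
$P=\sum_{j<m}(zf_3)^j/j!$. The frequencies of $P$ have length at most
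$\beta L$. Let $\G$ be the event $2\omega^2L|f_3|\le m/10$. On $\G$,
\begin{equation}\label{taylor}
e^{zf_3}=P+O(e^{-m}),\qquad|P|\le e^{m/10}.
\end{equation}
For $B'$ large enough, Lemma \ref{tail} shows that $\G$ fails with
probability at most $e^{-JN}$, under both $\PP_T$ and $\PP$. Hoeffding's
lemma then also gives $\E e^{2|zf_3|}\le e^N$, so that $\E|P|^2\le e^N$ and,
by \eqref{mv}, $\E_T|P|^2\ll e^N$. Taking $J\ge3$, we deduce that
$\E|P-e^{zf_3}|\ll e^{-m}$.

\emph{Conclusion.} By \eqref{real}, \eqref{middle} and \eqref{taylor},
$$
\E_T(1_\G e^{zf})=\E_T(1_\G e^{zf_1}G_0P)+O(M(\kappa)e^{-m}).
$$
By Lemma \ref{coef}, \eqref{total} and \eqref{G0} we have
$|e^{zf_1}G_0|\le M_1e^{O_B(N)}$ everywhere, with no dependence on $B'$. If
$J$ was taken large in terms of $B$, Cauchy's inequality allows us to drop
$1_\G$ on the right at a cost of $O(M_1e^{-N})$. Now apply Lemma \ref{twist}
to $G_0P$. We have $\E G_0=\E e^{zf_2}$ and $\E|G_0|\ll M_2$, while
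$\E P=\E e^{zf_3}+O(e^{-m})$ and $\E|P|\ll M_3$. As $G_0$ and $P$ are
independent under $\PP$, the theorem follows.
\end{proof}

\section{Proof of Theorem 1}

Let $\nu$ be the law of $f$ under the tilted measure
$e^{\kappa f}d\PP/M(\kappa)$. The $\theta_p$ remain independent under this
measure.

\begin{lemma}\label{local}
For $1\le\kappa\le L^2$ we have
$\int_{|\xi|\le L^3}|\widehat\nu(\xi)|\,d\xi\ll\sqrt{\kappa\log2\kappa}$. If
moreover $\kappa$ is large and $V$ is the mean of $\nu$, then
$$
\PP(f>V)\gg M(\kappa)e^{-\kappa V}\sqrt{(\log2\kappa)/\kappa}.
$$
\end{lemma}

\begin{proof}
Let $w=100(\kappa+|\xi|)$. For $w<p\le2w$ the tilted density of $\theta_p$ is
within a factor $2$ of the uniform density. So $F_p$ has variance
$\asymp p^{-2}$, and $|\xi F_p|\le1/10$. These primes give
$|\widehat\nu(\xi)|\le\exp(-c\xi^2/(w\log w))$ for some $c>0$, which proves
the first assertion. With $\xi=0$ they also show that the variance of $\nu$
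is $\gg1/(\kappa\log2\kappa)$.

For $p\le\kappa$, the bound $F_p''\ll1/p$ gives
$\E e^{\kappa F_p}\gg\sqrt{p/\kappa}\,e^{\kappa\max F_p}$. So the tilted
probability that $\kappa(\max F_p-F_p)>v$ is $\ll\sqrt{\kappa/p}\,e^{-v}$.
For $j=2,3$ the $j$-th absolute central moment of $F_p$ is therefore
$\ll(\kappa^{-1}\log(2\kappa/p))^j$. For $p>\kappa$ it is $\ll p^{-j}$. The
sum of these moments over all $p$ is $\ll\kappa^{1-j}/\log2\kappa$. The
Berry--Esseen theorem thus applies with error
$O(\sqrt{(\log2\kappa)/\kappa})$. It gives
$\nu((V,V+c'/\kappa])\gg\sqrt{(\log2\kappa)/\kappa}$ for a large absolute
constant $c'$, and the second assertion follows.
\end{proof}

Let $1\le\tau\le\ell+A$ and $V=\log(c_\delta\tau)$. The mean of $\nu$ is
$(\log M)'(\kappa)$, which for large $\kappa$ equals
$\log(c_\delta\log\kappa)+O(1/\log\kappa)$ by \eqref{mom} and convexity. So
if $\tau\ge\tau_0$, a large constant, we may choose $\kappa\asymp e^\tau$
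for which this mean is $V$. If $\tau<\tau_0$ we take $\kappa=1$. In both
cases
\begin{equation}\label{Delta}
\PP(f>V)\gg\Delta:=M(\kappa)e^{-\kappa V}\sqrt{(\log2\kappa)/\kappa}.
\end{equation}
In the second case this follows from Lemma \ref{local} at $\tau_0$, since
then $\Delta\asymp1$. By \eqref{mom}, $\Delta\ge\exp(-O_A(N))$.

Fix $\omega$ and $J$ large in terms of $A$, and put $\Xi=\omega\kappa$. Let
$\mu$ be the image under $f$ of the measure
$1_\G e^{\kappa f}d\PP_T/M(\kappa)$. Theorem \ref{moments} says that
\begin{equation}\label{close}
\widehat\mu(\xi)-\widehat\nu(\xi)\ll_{\omega,J}\exp(-L^{1/3})\qquad(|\xi|\le\Xi).
\end{equation}
Let $|V'-V|\le1/\Xi$ and $h(u)=e^{-\kappa(u-V')}1_{u>V'}$. Then
$$
\PP_T(\G\cap\{f>V'\})-\PP(f>V')=M(\kappa)e^{-\kappa V'}\int h\,d(\mu-\nu).
$$
Fix a Schwartz function $k$ of integral $1$ whose Fourier transform is
supported in $[-1,1]$, and let $h_0$ be the convolution of $h$ with
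$\Xi k(\Xi v)$. The function
$$
W(u)=\Big(\frac{\sin(u/2)}u\Big)^2+\Big(\frac{\cos(u/2)}{u-\pi}\Big)^2\asymp\frac1{1+u^2}
$$
also has Fourier transform supported in $[-1,1]$. Splitting the convolution
at $|v|=|u-V'|/2$ shows that
$$
|h(u)-h_0(u)|\ll h_1(u):=W(\Xi(u-V'))+\omega^{-1}W(\kappa(u-V')).
$$
By \eqref{close}, the integrals of $h_0$ and $h_1$ against $\mu-\nu$ are at
most $1/L$ in modulus. By Lemma \ref{local},
$\int h_1\,d\nu\ll\omega^{-1}\sqrt{(\log2\kappa)/\kappa}$, and this also
bounds the $\nu$-measure of the interval between $V$ and $V'$. Hence
$$
\PP_T(\G\cap\{f>V'\})\quad\text{and}\quad\PP(f>V')\quad\text{both equal}\quad
\PP(f>V)+O(\Delta/\omega),
$$
with an absolute implied constant.

Take $V'=V\pm1/\Xi$, and use \eqref{approx} and its counterpart for
$L(1,X)$. The exceptional sets have probability
$O(e^{-JN}+T^{-1/5})=o(\Delta)$. In view of \eqref{Delta} we obtain
$\Phi_T(\tau)=\Phi(\tau)(1+O(1/\omega))$ for all large $T$, and likewise for
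$\Psi_T$. Since $\omega$ may be arbitrarily large, Theorem 1 follows. The
Corollary follows from it because \eqref{model} is positive.

\section{A positivity argument: Proof of Theorem 2}

This section does not use \S\S3--5. Put
$$
y=L\ell^2,\qquad U=T\exp(-L/\sqrt\ell),\qquad\kappa_1=0.42L,\qquad
S_p=\frac{\kappa_1p}{(p-1)^2}.
$$
All vectors are now supported on $p\le y$. With
$w(a)=\prod_pI_{a_p}(S_p)/I_0(S_p)>0$ we have
$$
g(t):=\prod_{p\le y}\frac{\exp(S_p\cos(t\log p))}{I_0(S_p)}=\sum_aw(a)e^{it\lf a}.
$$

\begin{lemma}\label{theta}
We have $\Theta:=\sum_aw(a)\max(0,1-U|\lf a|)\le25$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the Fej\'er probability measure with Fourier transform
$\max(0,1-U|u|)$. Then $\Theta=\int g\,d\sigma\ge1$. Write $\E^*$ for
integration against $g\,d\sigma/\Theta$. Write $\E^\dagger$ for the average
over $a$, with probabilities proportional to the terms of $\Theta$.
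Differentiating twice in $\theta_p$ gives
$$
\E^\dagger a_p^2=\E^*(S_p\cos\theta_p-S_p^2\sin^2\theta_p)\le S_p\E^*\cos\theta_p.
$$
We use $\E^\dagger|a_p|\le\sqrt{S_p}$ for $p\le\kappa_1$, and
$|a_p|\le a_p^2$ for larger $p$. Thus
\begin{equation}\label{meanlength}
\E^\dagger|a|\le(2+o(1))\kappa_1+(\log y)\,\E^*Z,\qquad
Z=\sum_{\kappa_1<p\le y}S_p\cos(t\log p).
\end{equation}

To bound $\E^*Z$, note that $I_0(s)\ge e^{s-1/2}/(\pi\sqrt s)$ for $s\ge1$.
The prime number theorem then gives
$$
\log g\le(1+\log\pi+o(1))\kappa_1/\ell+Z\le0.91N+Z.
$$
Suppose that $Z>vN$ with $v\ge1$; necessarily $v\ll\log\ell$. Put $x=v/0.42$
and $y_1=\kappa_1e^{x-2}$. The primes up to $y_1$ contribute at most
$(x-2+o(1))\kappa_1/\ell$ to $Z$, so
$$
\Big|\sum_{y_1<p\le y}S_pp^{it}\Big|\ge(2-o(1))\kappa_1/\ell.
$$
Let $n=\lfloor\log U/\log y\rfloor=N(1+O(\ell^{-1/2}))$. The functions
$r^{it}$, for integers $1\le r\le U$, are orthonormal for $\sigma$. So the
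$2n$-th moment of this sum is at most
$n!\,((1+o(1))\kappa_1^2/(y_1\ell))^n$, and
$$
\sigma(Z>vN)\le\Big((1+o(1))\frac{e^{1-x}}{1.68}\Big)^n\le\exp(-(2.38v-0.49)N).
$$
Under $\E^*$ the event $vN<Z\le vN+1$ therefore has probability
$\ll\exp(-(1.38v-1.4)N)$. It follows that $\E^*Z\le(1.05+o(1))N$, and
\eqref{meanlength} gives $\E^\dagger|a|\le1.9L$.

By \eqref{spacing}, every non-zero $a$ occurring in $\Theta$ has
$|a|\ge(2-o(1))L$. Hence the probability that $a\ne0$, which is
$1-1/\Theta$, is at most $0.96$.
\end{proof}

\begin{lemma}\label{bessel}
For $n\ge1$ and $s>0$ we have
$\displaystyle s\frac d{ds}\log\frac{I_n(s)}{I_0(s)}\ge\frac{n^2}{n+2s}$.
\end{lemma}

\begin{proof}
The function $r_n=sI_n'/I_n=n+sI_{n+1}/I_n$ is at most $n+s$. Bessel's
equation reads $sr_n'+r_n^2=s^2+n^2$. So $d=r_n-r_0$ satisfies
$sd'+(r_n+r_0)d=n^2$, while $v=n^2/(n+2s)$ satisfies
$sv'+(r_n+r_0)v\le n^2$. Hence $I_0I_n(d-v)$ is non-decreasing, and it
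vanishes at $s=0$.
\end{proof}

\begin{prop}\label{realmom}
Uniformly for $1\le\kappa\le0.41L$,
$$
\log\E_T|\zeta(1+it;y)|^{\delta\kappa}=\log\E|L(1,X;y)|^{\delta\kappa}+O(\log2\kappa).
$$
\end{prop}

\begin{proof}
We first show that if $0<s_p\le\frac{41}{42}S_p$ for all $p\le y$, then
\begin{equation}\label{vm}
\E_T\prod_{p\le y}\frac{\exp(\delta s_p\cos\theta_p)}{I_0(s_p)}=1+o(1).
\end{equation}
By Lemma \ref{bessel}, the Fourier coefficient at $a$ has modulus at most
$w(a)(41/42)^{\Sigma(a)}$, where $\Sigma(a)=\sum a_p^2/(|a_p|+2S_p)$.
Cauchy's inequality gives $|a|^2\ll\Sigma(a)(|a|\ell+L\ell^2)$, so that
$\Sigma(a)\gg L/\ell^2$ when $|a|\ge L$. By Lemma \ref{theta} and
\eqref{spacing}, the terms with $0<|\lf a|\le1/(2U)$ contribute $o(1)$. Those
with $|\lf a|>1/(2U)$ contribute $\ll g(0)U/T$, which is $o(1)$ as
$\log g(0)\ll N\log\ell$. This proves \eqref{vm}.

As a function of $\delta\cos\theta$, the quantity
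$-\delta\kappa\log|1-e^{i\theta}/p|$ has derivative between
$s_p^+=\kappa p/(p+1)^2$ and $s_p^-=\kappa p/(p-1)^2$. It therefore falls
short of its maximum by an amount between $s_p^+(1-\delta\cos\theta)$ and
$s_p^-(1-\delta\cos\theta)$. By \eqref{vm}, both moments lie, up to a factor
$1+o(1)$, between the two numbers
$$
\prod_{p\le y}(1-\delta/p)^{-\delta\kappa}e^{-s_p^\pm}I_0(s_p^\pm).
$$
The derivative of $s-\log I_0(s)$ is $O(\min(1,1/s))$. So the logarithms of
these two numbers differ by $\ll\sum_p\min(\kappa/p^2,1/p)\ll\log2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We now argue as in \cite[\S5]{GS}. Let $\tau\le\ell-1+o(1)$ be large, and put
$$
\lambda=\frac{e^{\tau-C_1}}\tau=\frac{2e^{\tau-C-1}}\tau,\qquad
E=\tau\big(\delta\log|\zeta(1+it;y)|-\log(c_\delta\tau)\big).
$$
Since $e^{-1-C_1}<0.403$, we may apply Proposition \ref{realmom} and
\eqref{mom} with $\kappa=u\lambda\tau$ for $0.99\le u\le1.01$. This gives
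$$
\E_Te^{u\lambda E}=\exp\big(\lambda(u\log u-u+O(1/\tau))\big).
$$
With $u=1$ we obtain $\PP_T(E>0)\le\exp(-\lambda(1+O(1/\tau)))$.

Let $\eta$ be a large constant multiple of $\tau^{-1/2}$. Markov's inequality
with $u=e^{\pm\eta}$ shows that the set $|E|>\eta$ carries at most half of
$\E_Te^{\lambda E}$. Thus $\PP_T(E\ge-\eta)\ge\exp(-\lambda(1+O(\eta)))$.
Applying this with $\tau+O(\eta)$ in place of $\tau$, we obtain \eqref{model}
for the tails of $|\zeta(1+it;y)|$.

Finally, by \eqref{approx} and Lemma \ref{tail},
$\log|\zeta(1+it)|=\log|\zeta(1+it;y)|+O(\ell^{-3/2})$ outside a set of
probability $O(e^{-N})$. This set is negligible because $\lambda\le N/2$.
The error changes $\tau$ by $O(\tau^{-1/2})$, and Theorem 2 follows.
\end{proof}

\end{document}
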